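\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newenvironment{prf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Cent}{\mathcal{Z}}
\newcommand{\ms}{\mathbf{s}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title[Approximate transition probabilities]{Approximate transition probabilities of normal states determine an injective factor}
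\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi:\KS(M)\to\KS(N)$ be a map between the normal state spaces of two von Neumann algebras. Suppose that its range is $\eps$-dense and that it changes the Uhlmann transition probability, the Raggio transition probability or the norm distance by at most $\eps$. However small $\eps$ is, such a map can be far from every exact symmetry. We prove that there is nevertheless a universal $\eps>0$ for which $N$ is $^*$-isomorphic to $M$ whenever $M$ is an injective factor with separable predual. Moreover, up to an error that tends to zero with $\eps$ independently of $M$, the map $\Phi$ is a $^*$-isomorphism followed by a unitary conjugation depending on the state. In particular, these factors are uniformly isolated among all von Neumann algebras for the Gromov--Hausdorff distance between normal state spaces, and also for that between the unit balls of preduals. For an arbitrary $M$ with separable predual, we show that $\Phi$ transports maximal abelian subalgebras with expectation and preserves their Weyl equivalence relations exactly.
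\end{abstract}

\maketitle

\section{Introduction}

By Wigner's theorem, a bijection between the pure normal states of $\CL(\KH_1)$ and those of $\CL(\KH_2)$ that preserves the transition probability $|\la\xi,\eta\ra|^2$ comes from a unitary or an anti-unitary. For a general von Neumann algebra $M$, the pure states are replaced by the set $\KS(M)$ of all normal states. Let $\xi_\mu$ be the vector that represents $\mu$ in the natural cone of the standard bimodule $L^2(M)$. The transition probabilities of Raggio \cite{Rag} and of Uhlmann \cite{Uhl} are given by
\begin{equation}\label{eq:P}
P_R(\mu,\nu)=\la\xi_\mu,\xi_\nu\ra,\qquad
P_U(\mu,\nu)=\sup_{x\in M,\ \|x\|\le1}|\la\xi_\mu x,\xi_\nu\ra|^2
\end{equation}
(see \cite{Alb} for the second formula). They carry the same information as the metrics $\dist_2=(2-2P_R)^{1/2}$ and $\dist_B=(2-2P_U^{1/2})^{1/2}$, which compare with $\dist_1(\mu,\nu)=\|\mu-\nu\|$ as follows:
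\begin{equation}\label{eq:metrics}
\dist_B^2\le\dist_2^2\le\dist_1\le2\dist_B .
\end{equation}

For $\CL(\KH)$, the bijections preserving $P_U$ or $\dist_1$ were found by Moln\'ar and Timmermann \cite{Mol,MT}. Leung, Ng and Wong \cite{LNW} proved that each of $P_U$, $P_R$ and $\dist_1$ determines an arbitrary von Neumann algebra up to Jordan $^*$-isomorphism, and that every bijection preserving $P_R$ is induced by such an isomorphism. The latter statement for $\dist_1$ is due to Mori \cite{Mori}. For $P_U$ it is \cite[Question 3.10]{LNW}; we need this case and derive it in Proposition \ref{prop:exact}.

Transition probabilities can only be measured with finite precision, and one would like to know whether they still determine the system. We call a map $\Phi:\KS(M)\to\KS(N)$ an \emph{$\eps$-symmetry} if every element of $\KS(N)$ is within norm distance $\eps$ of its range and, for at least one of the three functions $P\in\{P_U,P_R,\dist_1\}$,
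$$
\big|P(\Phi(\mu),\Phi(\nu))-P(\mu,\nu)\big|\le\eps\qquad(\mu,\nu\in\KS(M)).
$$
We do not ask $\Phi$ to be injective, affine or continuous.

One cannot approach the problem by correcting $\Phi$ to an exact symmetry. Cuesta and Wolf \cite{CW} showed that Wigner's theorem for pure states has no dimension-free stability. Recently, Looi \cite{Looi} constructed $\eps$-symmetries of $\KS(\CL(\ell^2))$, with $\eps$ arbitrarily small, that stay at uniform distance at least $1$ from every unitary or anti-unitary conjugation. Nor can one rely on the familiar numerical invariants. For instance, the diameter of the space of unitary orbits in $\KS(M)$ for a factor of type $\mathrm{III}_\lambda$ varies continuously with $\lambda$ \cite{CHS}.

The purpose of this article is to show that the algebra can be recovered all the same. There is a universal $\eps>0$ such that, if $M$ is an injective factor with separable predual and $N$ is any von Neumann algebra, the existence of an $\eps$-symmetry $\Phi:\KS(M)\to\KS(N)$ forces $N\cong M$. More precisely, for each $\delta>0$ one can choose $\eps$, independently of $M$ and $N$, so that there are a $^*$-isomorphism $\theta:M\to N$ and unitaries $u_\mu\in N$ with
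\begin{equation}\label{eq:main}
\big\|\Phi(\mu)-u_\mu(\mu\circ\theta^{-1})u_\mu^*\big\|\le\delta\qquad(\mu\in\KS(M))
\end{equation}
(Theorem \ref{thm:factor}). By Looi's examples, the dependence of $u_\mu$ on $\mu$ cannot be removed. Thus a single fixed precision separates all the Powers factors from one another, from the injective factor of type $\mathrm{III}_1$ and from all non-injective algebras, and it recovers the flow of weights of an injective factor of type $\mathrm{III}_0$.

Injective algebras with non-trivial centre are treated in Theorem \ref{thm:injective}. Without injectivity, we show that an $\eps$-symmetry transports each maximal abelian subalgebra with expectation and leaves its Weyl equivalence relation unchanged (Theorem \ref{thm:masa}). We also obtain a gap for the Gromov--Hausdorff distance between the unit balls of preduals (Corollary \ref{cor:GH}), a distance studied for Banach spaces by Kalton and Ostrovskii \cite{KO}.

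The closest earlier result known to us is that of Alekseev and Thom \cite{AT}: a $\mathrm{II}_1$ factor that is approximately $^*$-isomorphic to the hyperfinite one, uniformly on the unit ball in the $2$-norm, is hyperfinite. There, a trace and an approximately multiplicative map are part of the data. Other perturbation theorems apply in type III but start from linear data controlled in operator norm. These include Christensen's theorem for injective algebras \cite{Chr80}, the theorem of Ricard and Roydor for the completely bounded Banach--Mazur distance \cite{RR}, and the recently announced solution of the Kadison--Kastler problem \cite{OAI}. None of them is used below.

The proof has three steps. First, near any one state, $\Phi$ gives an exact representation of a maximal abelian subalgebra of $M$ in $N\vt\CL(\ell^2)$. Here we use the averaging and dilation method of \cite{GH,DOT}, as in \cite{AT}. Secondly, the representations attached to different states are mostly equivalent, and a self-improving estimate glues them into one. Thirdly, for a Cartan subalgebra of an injective algebra, this representation extends to $M$, and the non-commutative Grothendieck inequality shows that the extension maps onto a corner. The argument uses ultraproducts and gives no numerical value for $\eps$. It does not settle the isomorphism problem when neither algebra is injective (see Question \ref{question}).

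\section{Notations and Preliminaries}

We refer to \cite{Tak} for standard forms and modular theory. We write $x\eta y=xJy^*J\eta$ for $x,y\in M$ and $\eta\in L^2(M)$, and order $L^2(M)$ by its natural cone. The support of a positive vector or functional is denoted by $\ms(\cdot)$, and $x\mu x^*:=\mu(x^*\,\cdot\,x)$. We put $N^\infty:=N\vt\CL(\ell^2)$, regard $N$ as a corner of $N^\infty$, and identify their centres.

A Jordan $^*$-isomorphism $\Theta:M\to N$ is the direct sum of a $^*$-isomorphism and a $^*$-anti-isomorphism \cite{Kad}. Hence $\xi_\mu\mapsto\xi_{\mu\circ\Theta^{-1}}$ extends to a unitary $U:L^2(M)\to L^2(N)$ with $UJ=JU$. The vector $U(x\eta y)$ equals $\Theta(x)(U\eta)\Theta(y)$ on the first summand and $\Theta(y)(U\eta)\Theta(x)$ on the second. If $a,b$ are self-adjoint and $J\eta=\eta$, the relation $a\eta=\eta b$ is equivalent to $\eta a=b\eta$, and therefore
\begin{equation}\label{eq:jordan}
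a\eta=\eta b\quad\Longleftrightarrow\quad\Theta(a)U\eta=(U\eta)\Theta(b).
\end{equation}
Similarly, $U(a\eta)=\Theta(a)U\eta$ whenever $a\eta=\eta a$.

\begin{prop}\label{prop:exact}
If a bijection $\Phi:\KS(M)\to\KS(N)$ preserves $P_U$, $P_R$ or $\dist_1$, then $\Phi(\mu)=\mu\circ\Theta^{-1}$ for a Jordan $^*$-isomorphism $\Theta:M\to N$.
\end{prop}
\begin{prf}
For $P_R$ this is \cite[Theorem 3.8]{LNW}. For $\dist_1$, the map extends to a linear isometry of the preduals by \cite{Mori}, and \cite{Kad} applies to its adjoint. For $P_U$, we observe that
$$
\mu(\ms(\nu))=\max\{P_U(\mu,\chi):\chi\in\KS(M),\ \ms(\chi)\le\ms(\nu)\}.
$$
Indeed, \eqref{eq:P} gives $P_U(\mu,\chi)\le\|\ms(\nu)\xi_\mu\|^2$. If this bound is non-zero, it is attained at the normalised vector state of $\ms(\nu)\xi_\mu$. Moreover, $\ms(\chi)\le\ms(\nu)$ holds exactly when $P_U(\cdot,\chi)$ vanishes wherever $P_U(\cdot,\nu)$ does. Thus $\Phi$ preserves the quantity $\mu(\ms(\nu))$, and such bijections have the stated form by \cite[Theorem 3.2(b)]{LNW}.
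\end{prf}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Limits in $n$ and the phrase ``almost all $n$'' refer to $\omega$. The \emph{Groh--Raynaud ultraproduct} $\CM$ of a sequence $(M_n)$ is the von Neumann algebra generated by the bounded sequences $(x_n)$, $x_n\in M_n$, on the Hilbert space $\prod_\omega L^2(M_n)$. This representation is standard, with $J$ and the cone defined coordinatewise, and $\CM_*=\prod_\omega(M_n)_*$; see \cite{Ray} and \cite[Section 3]{AH}. By \eqref{eq:P} and Kaplansky's density theorem, each of $P_U$, $P_R$, $\dist_1$ on $\KS(\CM)$ is the limit of the corresponding functions on $\KS(M_n)$. We often write $x$ for the element defined by $(x_n)$. Two elementary principles will be used repeatedly.

\smallskip\noindent
(U1) If $t_n$ is a non-negative function on a set $D_n$ and $t_n(d_n)\to0$ for every choice of $d_n\in D_n$, then $\sup t_n\to0$.

\smallskip\noindent
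(U2) Let $G_n$ be a group of unitaries on a Hilbert space $\KH_n$. If $\eta=(\eta_n)$ is fixed by every sequence in $\prod G_n$, then $\eta=(\eta_n')$, where $\eta_n'$ is the projection of $\eta_n$ onto the $G_n$-fixed vectors. This follows from (U1), because $\eta'_n$ is the vector of least norm in the closed convex hull of $G_n\eta_n$. In particular, $\eta'_n$ lies in every invariant closed convex cone containing $\eta_n$.

\smallskip
A \emph{masa} is a maximal abelian $^*$-subalgebra. It is \emph{with expectation} if it is the range of a faithful normal conditional expectation $E_A$, or equivalently (for $\sigma$-finite algebras) if it lies in the centralizer of a faithful normal state. Let $A\subseteq M$ be such a masa, with $M_*$ separable. For $f\in A_*^+$ we write $\xi_f:=\xi_{f\circ E_A}$. Since $E_A(x)$ lies in the weakly closed convex hull of the conjugates of $x$ by unitaries of $A$, the $\xi_f$ are exactly the positive vectors commuting with $A$. Hence the $A$-central vectors form the subspace $L^2(A)$.

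A partial automorphism $\alpha:Ap\to Aq$ is \emph{implemented in $M$} if $\alpha=v\cdot v^*$ for some $v\in M$ with $v^*v=p$ and $vv^*=q$. These partial isometries generate an algebra $M_0$ in which $A$ is a Cartan subalgebra. By \cite{FM}, $M_0$ is the algebra $L(\CR,c)$ of a countable non-singular equivalence relation $\CR$ twisted by a $2$-cocycle $c$. We call $\CR$ the \emph{Weyl relation} of $A\subseteq M$. For faithful $f$, the modular group of $f\circ E_A$ leaves $M_0$ invariant. So there is a faithful normal conditional expectation onto $M_0$ through which $E_A$ factors.

We close this section with two lemmas. In the first, $\Sp(x)$ is the Arveson spectrum for the modular group, normalised so that $x\xi$ lies in the spectral subspace of $\log\Delta$ for $\Sp(x)$.

\begin{lem}\label{lem:gap}
Let $\psi$ be a faithful normal state on a von Neumann algebra $D$, with vector $\xi$, modular operator $\Delta$ and centralizer $D_\psi$. Let $E:D\to D_0$ be a $\psi$-preserving conditional expectation and let $A\subseteq D_0\cap D_\psi$ be an abelian von Neumann subalgebra. Suppose that $0<\delta\le1/20$ and
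$$
\|\Delta^{1/4}(x-E(x))\xi\|\le\delta\|x\|\qquad(x\in D).
$$
Then there is a projection $e\in A'\cap D_\psi$ with $\psi(e)\ge1-\delta$ and the following properties.

\noindent
(a) If $x\in eDe$, $E(x)=0$ and $\Sp(x)\subseteq[-1,1]$, then $x=0$.

\noindent
(b) If $D_0=A\subseteq\Cent(D)$, then $eDe=Ae$.
\end{lem}
\begin{prf}
Put $Tx:=\Delta^{1/4}(x-E(x))\xi$. By the little Grothendieck inequality \cite[Appendix]{H85}, there is a state $\rho$ on $D$ with
\begin{equation}\label{eq:groth}
\|Tx\|^2\le2\delta^2\rho(x^*x+xx^*)\qquad(x\in D).
\end{equation}
The left side is invariant under the modular group and under conjugation by unitaries of $A$. These automorphisms commute, so by the Markov--Kakutani theorem we may take $\rho$ invariant under them. The singular part of $\rho$ vanishes on a net of projections $q_i\uparrow1$. Applying \eqref{eq:groth} to $q_ixq_i$ and passing to the limit, we may replace $\rho$ by its normal part, which is again invariant. By the Pedersen--Takesaki theorem, $\rho=\psi(h\,\cdot)$ for a positive $h$ affiliated with $A'\cap D_\psi$, and $\psi(h)\le1$. Let $e$ be the spectral projection of $h$ for $[0,1/\delta]$. Then $\psi(e)\ge1-\delta$, and $\rho\le\psi/\delta$ on $eDe$.

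(a) For such an $x$ we have $\psi(xx^*)=\|\Delta^{1/2}x\xi\|^2\le3\|x\xi\|^2$ and $\|Tx\|^2\ge\frac12\|x\xi\|^2$. So \eqref{eq:groth} gives $\frac12\|x\xi\|^2\le8\delta\|x\xi\|^2$, and $x=0$.

(b) Let $x\in eDe$ with $\Sp(x)\subseteq[-1,1]$. Part (a), applied to $E(e)x-E(x)e$, gives $E(e)x=E(x)e$. As $e$ lies under the support of $E(e)$, it follows that $x\in Ae$.

Now let $x\in eDe$ have spectrum in a closed interval $I$ of length $1$. If $0\in I$, then $x\in Ae$. Otherwise, note that $x^*x$ and $xx^*$ have spectra in $[-1,1]$, and so are central in $eDe$. Thus $(x^*x)^2=(x^*x)(xx^*)=(xx^*)^2$, whence $\|\Delta^{1/2}x\xi\|=\|x\xi\|$. Since $0\notin I$, this forces $x=0$. The elements just considered span a weakly dense subspace of $eDe$.
\end{prf}

The second lemma will do the gluing. It is in the spirit of the direct product tests of complexity theory (see e.g.\ \cite{DS}). One should think of $Z(f,g)$ as the set on which two objects, attached to $f$ and to $g$, agree.

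\begin{lem}\label{lem:glue}
Let $A$ be an abelian von Neumann algebra with a faithful normal state $m$, and let $0<\delta\le1/10$. Suppose that projections $Z(f,g)=Z(g,f)\in A$ are given for all non-zero $f,g\in A_*^+$. Assume that they are unchanged when $f$ or $g$ is multiplied by a positive scalar, that $Z(f,g)Z(g,h)\le Z(f,h)$, and that
$$
g(1-Z(f,g))\le\delta\|f\|\qquad\text{whenever } g\le f.
$$
Then there are countably many projections $p_j\in A$ with sum $1$ and non-zero $f_j\in A_*^+$ such that
$$
g\Big(1-\sum_jp_jZ(f_j,g)\Big)\le20\delta\|g\|\qquad(0\ne g\in A_*^+).
$$
\end{lem}
\begin{prf}
Put $Y:=1-Z$, so that $Y(f,h)\le Y(f,g)+Y(g,h)$. We claim that
\begin{equation}\label{eq:ensemble}
\sum_ig_i(Y(f,g_i))\le4\delta\|f\|\qquad\text{whenever }\sum_ig_i\le f.
\end{equation}
Let $\beta_k\le1$ be the best constant in place of $4\delta$ for families with at most $k$ members. By hypothesis, $\beta_1\le\delta$ and $\beta_{k+1}\le\beta_k+\delta$. Given such a family, let $g_i':=g_i(Y(f,g_i)\,\cdot)$, discard the zero terms, and put $f':=\sum g_i'$. The left side of \eqref{eq:ensemble} is $\|f'\|$. If it is non-zero, then
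\begin{align*}
\|f'\|=\sum_ig'_i(Y(f,g_i))
&\le f'(Y(f,f'))+\sum_ig_i'(Y(f',g_i'))+\sum_ig_i'(Y(g_i,g_i'))\\
&\le\delta\|f\|+\beta_k\|f'\|+\delta\|f\|.
\end{align*}
Hence $\beta_k(1-\beta_k)\le2\delta$ for all $k$. If $\beta_k\le4\delta$, then $\beta_{k+1}\le5\delta\le1/2$, and so $\beta_{k+1}\le4\delta$. This proves \eqref{eq:ensemble} for finite, and hence for countable, families.

Let $p\ne0$ be a projection and $f:=m(p\,\cdot)$. Call $g$ \emph{bad} if it is dominated by a multiple of $f$ and $g(Y(f,g))>16\delta\|g\|$. Take a maximal set of bad functionals whose sum is at most $f$. It is countable, and by \eqref{eq:ensemble} its sum $m(h\,\cdot)$ has norm at most $m(p)/4$. The projection $q:=p\,1_{[0,1/2]}(h)$ therefore satisfies $m(q)\ge m(p)/2$. No bad functional is supported under $q$, since a small multiple of it could be added to our set.

Start with $p=1$ and repeat the construction with $p-q$. This yields projections $p_j$ with sum $1$ and functionals $f_j$ such that $g(Y(f_j,g))\le16\delta\|g\|$ whenever $g$ has a bounded density supported under $p_j$. An arbitrary $g$ is a countable sum of such functionals $g_l$, say with $g_l$ supported under $p_{j(l)}$. By \eqref{eq:ensemble},
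$$
\sum_lg_l(Y(f_{j(l)},g))\le\sum_lg_l(Y(f_{j(l)},g_l))+\sum_lg_l(Y(g,g_l))\le20\delta\|g\|,
$$
which is the required inequality.
\end{prf}

\section{The main results}

Each theorem in this section asserts that some conclusion holds for all sufficiently small $\eps$. If it did not, there would be a sequence of counterexamples with $\eps_n\to0$. It is therefore enough to obtain the conclusion for almost all $n$ in the following setting.

Let $\Phi_n:\KS(M_n)\to\KS(N_n)$ be $\eps_n$-symmetries, where $\eps_n\to0$ and each $M_n$ has separable predual. We may assume that the function $P$ is the same for all $n$. By \eqref{eq:metrics}, $\Phi_n$ maps a countable dense set to an $\eps_n'$-dense one, with $\eps_n'\to0$. By Riesz's lemma we may thus assume that $N_n$ has separable predual as well.

Let $\CM$, $\CN$ and $\CN^\infty$ be the ultraproducts of $(M_n)$, $(N_n)$ and $(N_n^\infty)$, so that $\CN$ is a corner of $\CN^\infty$. The formula $\Phi(\mu):=(\Phi_n(\mu_n))$ defines a bijection $\KS(\CM)\to\KS(\CN)$ that preserves $P$. Let $\Theta:\CM\to\CN$ be given by Proposition \ref{prop:exact}, and let $U$ be the associated unitary. Note that $\Theta$ need not send bounded sequences to bounded sequences.

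Let $A_n\subseteq M_n$ be masas with expectation, and let $\CA$ be the algebra of bounded sequences $(a_n)$ with $a_n\in A_n$. For a sequence $f=(f_n)$ with $f_n\in\KS(A_n)$, put $\xi_f:=(\xi_{f_n})$ and $\zeta_f:=U\xi_f$. The vector $\zeta_f$ and its support commute with $\Theta(\CA)$. We say that a sequence $\pi$ of normal $^*$-homomorphisms $\pi_n:A_n\to N_n^\infty$ \emph{represents $\Theta$ at $f$} if there is a partial isometry $w\in\CN^\infty$ with
\begin{equation}\label{eq:represent}
w^*w=\ms(\zeta_f)\qquad\text{and}\qquad\pi(a)w=w\Theta(a)\quad(a\in\CA).
\end{equation}
We call $\pi_n$ \emph{admissible} if it is zero or if $\pi_n(A_n)$ is a masa with expectation in $\pi_n(1)N_n^\infty\pi_n(1)$.

\begin{lem}\label{lem:local}
One can assign an admissible $\pi_{n,f}$ to each $n$ and each $f\in\KS(A_n)$ in such a way that $(\pi_{n,f_n})$ represents $\Theta$ at $(f_n)$, for every sequence $(f_n)$.
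\end{lem}
\begin{prf}
All choices below are made once for each pair $(n,f)$. Their properties are then checked along an arbitrary sequence $(f_n)$. We drop the indices, and write $\xi$ and $\zeta$ for the vectors of $f\circ E_A$ and $\Phi_n(f\circ E_A)$.

\emph{Step 1: an approximate representation.}
Let $G$ be the group of self-adjoint unitaries of $A$. On positive vectors put $U_n(t\xi_\mu):=t\xi_{\Phi_n(\mu)}$; these maps induce $U$ on the cone. For $g=2p-1\in G$, choose a self-adjoint contraction $F(g)\in N$ that minimises
$$
\|F(g)\zeta-U_n(p\xi)+U_n((1-p)\xi)\|
$$
up to $1/n$. In the ultraproduct $U(g\xi)=\Theta(g)\zeta$, so Kaplansky's density theorem shows that these minima tend to zero. Applying also $J$, we get
$$
F(g)\zeta=\Theta(g)\zeta=\zeta\Theta(g)=\zeta F(g)
$$
for every sequence $g$. As $\Theta$ is multiplicative on $\CA$, it follows from (U1) that
$$
\delta:=\sup_{g,h\in G}\|F(h)F(hg)\zeta-F(g)\zeta\|+\sup_{g\in G}|\la F(g)\zeta,\zeta\ra-f(g)|\longrightarrow0.
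$$

\emph{Step 2: a positive linear map.}
Let $p_1,\dots,p_k\in A$ be non-zero projections with sum $1$, and identify the elements $\sum\pm p_i$ with $\{\pm1\}^k$. Expand $F=\sum_S\chi_S\hat F(S)$ on this group, where $\chi_S(g)=\prod_{i\in S}g_i$ for $S\subseteq\{1,\dots,k\}$. The average of $F(h)F(hg)$ over $h$ is
$$
K(g):=\sum_S\chi_S(g)\hat F(S)^2 .
$$
Thus $K(1)\le1$ and $\|K(g)\zeta-F(g)\zeta\|\le\delta$. The numbers $c_S:=\|\hat F(S)\zeta\|^2$ have sum at most $1$ and satisfy $|\sum_Sc_S\chi_S(g)-f(g)|\le\delta$. Averaging over independent signs $g_i$ of mean $t$ gives
$$
\Big|\sum_Sc_St^{|S|}-t\Big|\le\delta.
$$
Taking $t=0$ and then $t=1/2$, we get $c_\emptyset\le\delta$ and $\sum_{|S|\ge2}c_S\le8\delta$. By the Cauchy--Schwarz inequality and $K(1)\le1$, the terms with $|S|\ne1$ contribute at most $3\sqrt\delta$ to $K(g)\zeta$ in norm.

Fix a faithful normal state $m$ on $A$, and consider the positive contractions
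$$
a\longmapsto\sum_i\frac{m(ap_i)}{m(p_i)}\hat F(\{i\})^2.
$$
Let $T_0:A\to N$ be a point-weak$^*$ cluster point of these maps along the directed set of partitions. Then $\|T_0(g)\zeta-F(g)\zeta\|\le\delta+3\sqrt\delta$ for all $g\in G$. Since the closed convex hull of $G$ is the self-adjoint unit ball, $\la T_0(\cdot)\zeta,\zeta\ra$ is within $\delta':=2\delta+3\sqrt\delta$ of the normal state $f$. Its singular part therefore has norm at most $\delta'$. Write $T_0=T+T_s$ with $T$ normal and $T_s$ singular, both positive. The Schwarz inequality gives $\|T_s(g)\zeta\|^2\le\la T_s(1)\zeta,\zeta\ra\le\delta'$. Consequently, $T(g)\zeta=\Theta(g)\zeta$ in the ultraproduct for every sequence $g$.

\emph{Step 3: dilation.}
The map $T$ is normal and completely positive, and $A_*$ is separable. By \cite{Pas}, $T=v^*\pi(\cdot)v$ for a normal $^*$-homomorphism $\pi:A\to N^\infty$ and a contraction $v\in\pi(1)N^\infty1_N$. In the ultraproduct,
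$$
\la\pi(g)v\zeta,v\zeta\Theta(g)\ra=\la T(g)\zeta,\zeta\Theta(g)\ra=1.
$$
Both vectors on the left have norm at most $1$. Hence $\|v\zeta\|=1$ and $\pi(g)v\zeta=v\Theta(g)\zeta$. The sequences $g$ span a norm-dense subspace of $\CA$, so $w:=v\,\ms(\zeta)$ satisfies \eqref{eq:represent}.

\emph{Step 4: making $\pi$ admissible.}
Let $\zeta'$ be the projection of $v\zeta v^*$ onto the $\pi(A)$-central vectors of $L^2(\pi(1)N^\infty\pi(1))$. It is positive, and by (U2) the sequence $\zeta'$ represents $w\zeta w^*$. If $\zeta'=0$ we put $\pi_{n,f}:=0$. Otherwise we normalise $\zeta'$ and replace $\pi$ by $\ms(\zeta')\pi$, which does not affect \eqref{eq:represent}.

The algebra $D:=\pi(A)'\cap\pi(1)N^\infty\pi(1)$ is invariant under the modular group of $\zeta'$ and contains $\pi(A)$ in its centre. Let $E:D\to\pi(A)$ be the state-preserving expectation, and let $\gamma$ be the norm of the map $x\mapsto\Delta^{1/4}(x-E(x))\zeta'$ on $D$. We claim that $\gamma\to0$.

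Take any sequence $x$ in the algebras $D$ with $0\le x\le1$. The vector $\chi:=\Delta^{1/4}x\zeta'$ satisfies $0\le\chi\le\zeta'$ and commutes with $\pi(\CA)$. By \eqref{eq:jordan} and \eqref{eq:represent}, $\eta:=U^{-1}(w^*\chi w)$ satisfies $0\le\eta\le\xi$ and commutes with $\CA$. By (U2), both $\eta$ and $\xi-\eta$ are represented by positive vectors in the spaces $L^2(A_n)$. Replacing $\eta_n$ by $\eta_n\wedge\xi_n$, we find that $\eta=a\xi$ for some $a\in\CA$. Thus
$$
\chi=w\Theta(a)\zeta w^*=\pi(a)\zeta'.
$$
For each $n$, the distance from $\Delta^{1/4}x\zeta'$ to $\pi(A)\zeta'$ is $\|\Delta^{1/4}(x-E(x))\zeta'\|$. The claim now follows from (U1).

If $\gamma+1/n>1/20$, put $\pi_{n,f}:=0$. Otherwise, apply Lemma \ref{lem:gap}(b) with the constant $\gamma+1/n$ and put $\pi_{n,f}:=e\pi$. This is admissible, because $eDe=\pi(A)e$ and $e$ commutes with $\zeta'$. In the ultraproduct $e\zeta'=\zeta'$, so $ew=w$ and \eqref{eq:represent} still holds.
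\end{prf}

The homomorphisms can now be made independent of the state. The partial isometry $w$ will still depend on it.

\begin{prop}\label{prop:global}
There is a sequence $\pi$ of admissible homomorphisms, injective for almost all $n$, that represents $\Theta$ at every sequence $f$.
\end{prop}
\begin{prf}
Let $\pi,\rho:A_n\to N_n^\infty$ be admissible. Consider the projections $z\in A_n$ such that $\pi$ and $\rho$ are injective on $A_nz$ and some $u\in N_n^\infty$ satisfies
\begin{equation}\label{eq:agree}
u^*u=\rho(z),\qquad uu^*=\pi(z),\qquad\pi(a)u=u\rho(a)\quad(a\in A_n).
\end{equation}
This family is closed under subprojections and orthogonal sums, so it has a largest element $Z(\pi,\rho)$.

Suppose that a vector $\eta=\pi(1)\eta\rho(1)$ satisfies $\pi(a)\eta=\eta\rho(a)$ for all $a$. The partial isometry $u$ in its polar decomposition intertwines $\rho$ with $\pi$. Since both ranges are masas, $u^*u\in\rho(A_n)$ and $uu^*\in\pi(A_n)$. So \eqref{eq:agree} holds with $z$ the support of the homomorphism $a\mapsto\rho(a)u^*u$, and therefore
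\begin{equation}\label{eq:support}
\eta\,\rho(Z(\pi,\rho))=\eta.
\end{equation}

For non-zero $f,g\in(A_n)_*^+$, put $Z_n(f,g):=Z(\pi_{n,f/\|f\|},\pi_{n,g/\|g\|})$. These projections satisfy the algebraic hypotheses of Lemma \ref{lem:glue}. We claim that
$$
\delta_n:=\frac1n+\sup\{g(1-Z_n(f,g)):0\ne g\le f,\ \|f\|=1\}\longrightarrow0.
$$
By (U1) it suffices to consider sequences $g_n\le f_n$, and we may assume $\lim\|g_n\|>0$. Put $h_n:=g_n/\|g_n\|$, so that $\ms(\zeta_h)\le\ms(\zeta_f)$. Let $(\pi,w)$ and $(\rho,w')$ be given by Lemma \ref{lem:local} at $f$ and at $h$. Then $\eta:=w\zeta_hw'^*$ is a unit vector with $\eta=\pi(1)\eta\rho(1)$ and $\pi(a)\eta=\eta\rho(a)$ for $a\in\CA$. By (U2), it is represented by vectors satisfying these relations for each $n$. For $z:=(Z_n(f_n,g_n))$, Relation \eqref{eq:support} gives
$$
1=\|\eta\rho(z)\|^2=\|\zeta_h\Theta(z)\|^2=\lim h_n(z_n),
$$
which proves the claim.

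For almost all $n$ we have $\delta_n<1/20$; for the other $n$ put $\pi_n:=0$. Let $p_j$ and $f_j$ be given by Lemma \ref{lem:glue}, with $\|f_j\|=1$. Choose isometries $V_j\in N_n^\infty$ with orthogonal ranges and put
$$
\pi_n(a):=\sum_jV_j\pi_{n,f_j}(p_ja)V_j^*.
$$
This is admissible, and $f(Z(\pi_n,\pi_{n,f}))\ge1-20\delta_n>0$ for every $f\in\KS(A_n)$. In particular, $\pi_n$ is injective. Given a sequence $f$, let $w$ come from Lemma \ref{lem:local}, and let $u_n$ be as in \eqref{eq:agree} for $z_n=Z(\pi_n,\pi_{n,f_n})$. Then $(uw)^*(uw)=\Theta(z)\ms(\zeta_f)=\ms(\zeta_f)$ and $\pi(a)uw=uw\Theta(a)$ for $a\in\CA$.
\end{prf}

From now on $\pi$ is fixed. We put $Q_n:=\pi_n(1)N_n^\infty\pi_n(1)$, write $\CQ$ for the ultraproduct, and regard $A_n$ also as a masa of $Q_n$. Let $\xi'_f\in L^2(\CQ)$ be defined from this inclusion in the same way as $\xi_f$. If $w$ satisfies \eqref{eq:represent}, then $w\zeta_fw^*$ is positive, commutes with $\CA$ and induces $f$ on $\CA$. By (U2),
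\begin{equation}\label{eq:states}
w\zeta_fw^*=\xi'_f .
\end{equation}
Thus $W_f\eta:=w(U\eta)w^*$ defines a unitary, commuting with $J$, from
$$
\KH_f:=\ms(\xi_f)L^2(\CM)\ms(\xi_f)\qquad\text{onto}\qquad\KH'_f:=\ms(\xi'_f)L^2(\CQ)\ms(\xi'_f).
$$
For $\eta=J\eta\in\KH_f$ and self-adjoint $a,b\in\CA$, Relation \eqref{eq:jordan} becomes
\begin{equation}\label{eq:W}
a\eta=\eta b\quad\Longleftrightarrow\quad a(W_f\eta)=(W_f\eta)b.
\end{equation}
The next lemma produces intertwiners from almost invariant vectors, an idea going back to Christensen \cite{Chr79} and familiar from Popa's intertwining technique.

\begin{lem}\label{lem:weyl}
For almost all $n$, the same partial automorphisms of $A_n$ are implemented in $M_n$ and in $Q_n$.
\end{lem}
\begin{prf}
A partial automorphism is a countable direct sum of an identity map and of pieces $\alpha:A_np\to A_nq$ with $pq=0$, and implementing partial isometries can be added. Suppose that the lemma fails. By exhaustion, for almost all $n$ there is a non-zero piece $\alpha$ that is implemented in one of the algebras, while no non-zero restriction of it is implemented in the other. We only use \eqref{eq:W}, which is symmetric, so we may assume that $\alpha$ is implemented by $v\in M_n$.

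The self-adjoint unitary $u:=v+v^*+1-p-q$ extends $\alpha$ to an involution of $A_n$. Choose an $\alpha$-invariant $f_n\in\KS(A_n)$ supported under $p+q$. Then $u$ commutes with $\xi_f$. So $\eta:=u\xi_f$ is a $J$-invariant unit vector in $\KH_f$, and $\alpha(a)\eta=\eta a$ for $a\in\CA$. By \eqref{eq:W}, $W_f\eta$ satisfies the same relation, and it is supported under $p+q$. By (U2), for almost all $n$ there is a non-zero $\chi\in(p+q)L^2(Q_n)(p+q)$ with $\alpha(a)\chi=\chi a$ for all $a\in A_n$. One of $\chi p$ and $\chi q$ is non-zero. As $A_n$ is a masa of $Q_n$, its polar decomposition implements a non-zero restriction of the original piece or of its inverse. This is a contradiction.
\end{prf}

Proposition \ref{prop:global} and Lemma \ref{lem:weyl} prove our first theorem, which needs no injectivity.

\begin{thm}\label{thm:masa}
There is a universal $\eps>0$ with the following property. Let $M$ and $N$ be von Neumann algebras with $M_*$ separable, and suppose that there is an $\eps$-symmetry $\KS(M)\to\KS(N)$. Then every masa $A\subseteq M$ with expectation embeds as a masa with expectation in a corner $Q$ of $N\vt\CL(\ell^2)$, in such a way that $A\subseteq M$ and $A\subseteq Q$ have the same Weyl relation.
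\end{thm}

We turn to injective algebras. An injective von Neumann algebra $M$ with separable predual has a Cartan subalgebra $A$. For factors this is part of the classification \cite{Con,H87}, and the general case follows by disintegration. The Weyl relation $\CR$ is an increasing union of relations $\CR_k$ with finite classes \cite{CFW}, and all its $2$-cocycles are trivial \cite{FM}. Thus $M$ is generated by the increasing finite type I algebras $B_k:=L(\CR_k)\supseteq A$, each with expectation, and $\bigcup_kL^2(B_k)$ is dense in $L^2(M)$. We note two consequences.

\smallskip\noindent
(I1) \emph{The states $u(f\circ E_A)u^*$, with $f\in\KS(A)$ and $u\in M$ unitary, are dense in $\KS(M)$.} Indeed, the states that factor through the expectation onto some $B_k$ are dense, and a density in $B_k$ can be conjugated into $A$ by diagonalising matrices measurably.

\smallskip\noindent
(I2) \emph{If $M\subseteq Q$ is with expectation and $A$ is a masa of $Q$, then every $\eta\in L^2(Q)$ commuting with $\Cent(B_k)$ lies in $L^2(M)$.} Indeed, let $p\in A$ correspond to a transversal of $\CR_k$, so that $Ap=\Cent(B_k)p$. Choose partial isometries $v_i\in B_k$ with $\sum v_i^*v_i=1$ and $v_iv_i^*\le p$. Each $v_i\eta v_j^*$ commutes with $A$ and so lies in $L^2(A)$, while $\eta=\sum_{i,j}v_i^*(v_i\eta v_j^*)v_j$.

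\smallskip
Assume from now on that each $M_n$ is injective and that $A_n$ is a Cartan subalgebra. By Lemma \ref{lem:weyl} and the triviality of cocycles, for almost all $n$ the map $\pi_n$ extends to a unital embedding of $M_n$ into $Q_n$ with a faithful normal expectation $E_n:Q_n\to M_n$. We use it to regard $L^2(M_n)$ as a sub-bimodule of $L^2(Q_n)$.

\begin{prop}\label{prop:onto}
For almost all $n$, one has $Q_n=M_n$, and the map $\kappa_n:\Cent(N_n)\to\Cent(M_n)$ given by $z\mapsto z\pi_n(1)$ is an isomorphism. Moreover, $\Theta(\kappa(z))=z$ for every sequence $z$ of central projections.
\end{prop}
\begin{prf}
We first show that
\begin{equation}\label{eq:inside}
\KH'_f\subseteq\prod\nolimits_\omega L^2(M_n)\qquad\text{for every sequence } f.
\end{equation}
Let $\chi=J\chi\in\KH'_f$ and write $W_f^{-1}\chi=(\eta_n)$. Choose $k(n)$ so that $\eta_n$ is within $1/n$ of $L^2(B_{k(n)})$. Then $W_f^{-1}\chi$ commutes with all bounded sequences from the algebras $\Cent(B_{k(n)})\subseteq A_n$. By \eqref{eq:W} so does $\chi$, and \eqref{eq:inside} follows from (U2) and (I2).

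For $f\in\KS(A_n)$ with support $p$, consider the map $x\mapsto\Delta^{1/4}(x-E_n(x))\xi'_f$ on $pQ_np$, where $\Delta$ belongs to $\xi'_f$. Its value at $x$ is the component of $\Delta^{1/4}x\xi'_f$ orthogonal to $L^2(M_n)$. If $0\le x\le p$, then $0\le\Delta^{1/4}x\xi'_f\le\xi'_f$, so every sequence of such vectors lies in $\KH'_f$. By \eqref{eq:inside} and (U1), for almost all $n$ these maps have norm at most $1/20$ for all $f$ simultaneously.

Fix such an $n$ and a faithful $m\in\KS(A_n)$. Let $\psi$ be the state of $Q_n$ with vector $\xi:=\xi'_m$, and let $\sigma$ be its modular group. Given a non-zero projection $p\in A_n$, apply Lemma \ref{lem:gap}(a) to $pQ_np$ and the normalised restriction of $\psi$. As $A_n$ is a masa, the resulting non-zero projection lies in $A_np$. By exhaustion, there are projections $e_j\in A_n$ with sum $1$ such that
\begin{equation}\label{eq:low}
x\in e_jQ_ne_j\ \text{ and }\ \Sp(x)\subseteq[-1,1]\quad\Longrightarrow\quad x\in M_n.
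\end{equation}
Here we have applied the lemma to $x-E_n(x)$ and used that $E_n$ commutes with $\sigma$.

Suppose that $Q_n\ne M_n$ for almost all $n$. Then we can find $y\in e_jQ_ne_l$, for some $j$ and $l$, such that $E_n(y)=0$, $\|y\xi\|=1$ and $\Sp(y)$ lies in an interval of length $1$. The vector $\eta_n:=y\xi$ is orthogonal to $L^2(M_n)$. By \eqref{eq:low}, both $y^*y$ and $y\sigma_{-i}(y^*)$ lie in $M_n$. For $x\in Q_n$, we have
$$
\la x\eta_n,\eta_n\ra=\psi\big(x\,y\sigma_{-i}(y^*)\big)\qquad\text{and}\qquad
\la\eta_nx,\eta_n\ra=\la|y|\xi x,|y|\xi\ra .
$$
So both of these states factor through $E_n$. By (I1), there are unitaries $u_n,v_n\in M_n$ and $g_n,h_n\in\KS(A_n)$ such that $\chi:=(u_n\eta_nv_n^*)$ induces the state of $\xi'_g$ on the left and that of $\xi'_h$ on the right. Hence $\chi\in\KH'_f$ for $f:=(g+h)/2$. But $\chi$ is a unit vector orthogonal to $\prod_\omega L^2(M_n)$, contrary to \eqref{eq:inside}. Thus $Q_n=M_n$ for almost all $n$.

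It follows that $\kappa_n$ is a surjective $^*$-homomorphism. Let $z$ be a sequence of central projections. For every $f$, Relation \eqref{eq:represent} gives $wz=\pi(\kappa(z))w=w\Theta(\kappa(z))$. So the central element $\Theta^{-1}(z)-\kappa(z)$ of $\CM$ annihilates every $\xi_f$. By (I1), every positive unit vector of $L^2(\CM)$ is a unitary conjugate of some $\xi_f$, and hence $\Theta(\kappa(z))=z$. Taking for $z_n$ the unit of $\ker\kappa_n$, we see that $\kappa_n$ is injective for almost all $n$.
\end{prf}

\begin{thm}\label{thm:injective}
There is a universal $\eps>0$ with the following property. Let $M$ be an injective von Neumann algebra with separable predual and let $N$ be any von Neumann algebra. Suppose that there is an $\eps$-symmetry $\KS(M)\to\KS(N)$.

\noindent
(a) The algebras $M\vt\CL(\ell^2)$ and $N\vt\CL(\ell^2)$ are $^*$-isomorphic.

\noindent
(b) If $M$ has no direct summand $L^\infty[0,1]\otimes\mathrm M_k(\mathbb C)$ with $k\ge2$, then $M$ and $N$ are $^*$-isomorphic.
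\end{thm}
\begin{prf}
(a) By Proposition \ref{prop:onto}, $M_n$ is a corner of $N_n^\infty$ with central support $1$, and both algebras have separable preduals.

(b) The isomorphism in (a) agrees with $\kappa_n$ on the centres, so $\kappa_n$ matches the summands of types I, II and III. For almost all $n$, it also matches the largest finite summands. Otherwise there would be non-zero central projections $z_n$ such that one of $M_n\kappa_n(z_n)$ and $N_nz_n$ is finite and the other is properly infinite. Then exactly one of the Jordan $^*$-isomorphic algebras $\CM\kappa(z)$ and $\CN z$ would have a normal tracial state, which is impossible. In the same way $\kappa_n$ matches the largest abelian summands, because a non-abelian algebra contains a copy of $\mathrm M_2(\mathbb C)$.

The properly infinite summands are now isomorphic by (a), and the abelian ones through $\kappa_n$. The summands of type $\mathrm{II}_1$ are injective and have isomorphic centres. Each is the tensor product of its centre with the hyperfinite $\mathrm{II}_1$ factor \cite{Con,Tak}, so they are isomorphic too. By hypothesis, what remains is a direct sum of matrix algebras.

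Suppose that $M_n\kappa_n(z_n)$ and $N_nz_n$ are full matrix algebras of different sizes for almost all $n$. Let $V_n$ and $V_n'$ be their spaces of hermitian functionals. Extend $\Phi_n$ homogeneously to positive functionals. The linear isometry of $\prod_\omega V_n$ onto $\prod_\omega V_n'$ induced by $\Theta$ is given by the maps
$$
R_n(\rho):=\big(\Phi_n(\rho^+)-\Phi_n(\rho^-)\big)\big|_{N_nz_n}.
$$
Its inverse is given in the same way by approximate inverses of the $\Phi_n$, so we may assume $\dim V_n>\dim V_n'$. By (U1), for almost all $n$ the map $R_n$ changes distances on the unit sphere by at most $1/10$. A partition of unity subordinate to balls of radius $1/10$ gives a continuous map on this sphere within $1/5$ of $R_n$. It separates every pair of antipodal points, contradicting the Borsuk--Ulam theorem.
\end{prf}

For factors we can also describe the map. The following is the approximate form of Wigner's theorem announced in \eqref{eq:main}.

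\begin{thm}\label{thm:factor}
For every $\delta>0$ there is an $\eps>0$ with the following property. Let $M$ be an injective factor with separable predual, let $N$ be any von Neumann algebra, and let $\Phi:\KS(M)\to\KS(N)$ be an $\eps$-symmetry. Then there is a $^*$-isomorphism $\theta:M\to N$ such that, for every $\mu\in\KS(M)$, some unitary $u_\mu\in N$ satisfies
$$
\big\|\Phi(\mu)-u_\mu(\mu\circ\theta^{-1})u_\mu^*\big\|\le\delta.
$$
\end{thm}
\begin{prf}
We return to the sequence $(\Phi_n)$. By Theorem \ref{thm:injective}(b), we may assume $N_n\cong M_n$. For normal states of an ultraproduct, write $\mu\sim\nu$ if $\nu=w\mu w^*$ for a partial isometry $w$ with $w^*w=\ms(\mu)$. This relation does not change on passing to a corner that supports both states, and it implies
\begin{equation}\label{eq:orbit}
\inf\{\|u\mu_nu^*-\nu_n\|:u\text{ unitary}\}\longrightarrow0.
\end{equation}
Indeed, by the theorems of Kaplansky and Russo--Dye, $w\xi_\mu$ lies in the closed convex hull of the vectors $u\xi_\mu$, where $u$ runs through the sequences of unitaries. Being a unit vector of a Hilbert space, it lies in their closure.

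For $\mu\in\KS(\CM)$, let $\tilde\mu$ be the state of $\CN^\infty$ obtained through the corners $Q_n=M_n$. By (I1), $\mu$ is unitarily conjugate to the state of some $\xi_f$. Jordan $^*$-isomorphisms preserve unitary conjugacy of states, so \eqref{eq:states} gives $\Phi(\mu)\sim\tilde\mu$. By \eqref{eq:orbit} and (U1), it remains to find $^*$-isomorphisms $\theta_n:M_n\to N_n$ with $\tilde\mu\sim(\mu_n\circ\theta_n^{-1})$ for all $\mu$.

If $M_n$ is infinite or finite dimensional for almost all $n$, the projections $\pi_n(1)$ and $1_{N_n}$ are equivalent in $N_n^\infty$. We let $\theta_n$ be the conjugation by a partial isometry between them.

Otherwise, we may assume that each $N_n$ is the hyperfinite $\mathrm{II}_1$ factor. Normalise the trace of $N_n^\infty$ at $1_{N_n}$, and let $t_n$ be the trace of $\pi_n(1)$. If $\tau$ is the sequence of tracial states of the $M_n$, then $\Phi(\tau)$ is tracial. By (U2), it is the sequence of tracial states of the $N_n$. The densities of $\Phi(\tau)$ and $\tilde\tau$ are thus $1_{N_n}$ and $\pi_n(1)/t_n$, and \eqref{eq:orbit} forces $t_n\to1$.

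Let $\theta_n$ be the restriction to $Q_n$ of a trace-scaling automorphism of $N_n^\infty$ that carries $\pi_n(1)$ to $1_{N_n}$. If the density of $\tilde\mu_n$ has decreasing rearrangement $h(s)$, then that of $\mu_n\circ\theta_n^{-1}$ has decreasing rearrangement $t_nh(t_ns)$. Since $h$ decreases, the $L^1$-distance between these functions is at most $2-2\min(t_n,1/t_n)$. It bounds the distance between the unitary orbits of the two states in $N_n^\infty$, and the required relation follows.
\end{prf}

Two cases are not decided by these arguments.

\begin{question}\label{question}
Does an $\eps$-symmetry, for a universal $\eps>0$, force $M\vt\CL(\ell^2)$ and $N\vt\CL(\ell^2)$ to be Jordan $^*$-isomorphic whenever $M_*$ is separable? Can the restriction on summands in Theorem \ref{thm:injective}(b) be dropped?
\end{question}

We finish with the consequence for metric invariants.

\begin{cor}\label{cor:GH}
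There is a universal $c>0$ with the following property. Let $M$ be as in Theorem \ref{thm:injective}(b), for instance an injective factor with separable predual, and let $N$ be a von Neumann algebra that is not $^*$-isomorphic to $M$.

\noindent
(a) For each of $\dist_B$, $\dist_1$ and $\dist_2$, the Gromov--Hausdorff distance between $\KS(M)$ and $\KS(N)$ is at least $c$.

\noindent
(b) The Gromov--Hausdorff distance between the closed unit balls of $M_*$ and $N_*$ is at least $c$.
\end{cor}
\begin{prf}
(a) If the distance is less than $r$, some map has distortion at most $2r$ and $2r$-dense range. By \eqref{eq:metrics}, and since $P_R$ and $P_U$ are Lipschitz functions of $\dist_2$ and $\dist_B$, it is a $Cr$-symmetry for an absolute constant $C$. Theorem \ref{thm:injective}(b) applies.

(b) Suppose that the distances tend to zero for a sequence of such pairs $(M_n,N_n)$. The corresponding maps $R_n$ induce an isometry of the unit ball of $\CM_*$ onto that of $\CN_*$. By Mankiewicz's theorem \cite{Man}, it extends to a real-linear isometry $R$. The inverse of the real adjoint of $R$ is a real-linear isometry of $\CM$ onto $\CN$. By \cite{HW}, it has the form
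$$
x\longmapsto u\big(z\Theta(x)+(1-z)\Theta(x)^*\big),
$$
where $u$ is a unitary, $z$ is a central projection and $\Theta$ is a Jordan $^*$-isomorphism. For $\mu\in\KS(\CM)$, this gives $R\mu=\nu(u^*\,\cdot)$ with $\nu:=\mu\circ\Theta^{-1}$.

For $\mu_n\in\KS(M_n)$, take the polar decomposition $R_n\mu_n=\nu_n'(v_n^*\,\cdot)$ and put $\Phi_n(\mu_n):=\nu_n'/\|\nu'_n\|$. By (U1), $\|\nu_n'\|\to1$ uniformly in $\mu_n$. In the ultraproduct, $\nu=\nu'(v^*u\,\cdot)$. As $v^*u$ is a contraction with $\nu'(v^*u)=1$, the Cauchy--Schwarz inequality gives $\nu=\nu'$. Thus $(\Phi_n)$ induces the bijection $\mu\mapsto\mu\circ\Theta^{-1}$. By (U1), the $\Phi_n$ are $\eps_n$-symmetries with $\eps_n\to0$, which contradicts Theorem \ref{thm:injective}(b).
\end{prf}

\end{document}
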